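\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\op}{\operatorname}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Anchors and optimal symplectic embeddings of polydisks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $2<b\le 5/2$ and $s\ge b$, we show that the four-dimensional polydisk $P(a,1)$ embeds symplectically in the interior of $P(s,b)$ exactly when $a<2s+b-4$. The optimal embeddings are better than inclusion and better than symplectic folding. In particular, for $2<a\le 7/2$ the cubes containing $P(a,1)$ have infimal side $(a+4)/3$. For wider polydisks and for balls we solve an anchored version of the problem, in which a symplectic surface must join as many short Reeb orbits as its area permits to one Reeb orbit of the target. The obstructions come from counting holomorphic curves according to the polynomials to which they converge inside the polydisk.
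\end{abstract}

\section{Introduction}

\subsection{Basic definitions}

Gromov \cite{Gr} showed that volume does not decide whether one domain in $\C^2$ can be placed inside another by a map preserving the standard symplectic form. This paper concerns the polydisks and balls
\[
P(a,b)=\{\pi|z_1|^2\le a,\ \pi|z_2|^2\le b\},\qquad
B^4(c)=\{\pi|z_1|^2+\pi|z_2|^2\le c\}.
\]
An embedding of a closed domain is understood to be defined on a neighborhood of it.

Hutchings, Roy, Weiler and Yao \cite{HRWY} introduced \emph{anchored} embeddings. These come with a symplectic surface, the anchor, joining a knot in the boundary of the domain to a knot in the boundary of the target. We allow the first knot to be a link. A \emph{short orbit} of $P(a,1)$ is a closed characteristic $\{z_1=w,\ \pi|z_2|^2=1\}$ with $\pi|w|^2<a$.

\begin{defn}
Let $X'$ be $P(s,b)$ or $B^4(c)$, and let $\gamma'=\partial X'\cap\{z_1=0\}$. A \emph{$k$-fold anchored embedding} $P(a,1)\to X'$ consists of a symplectic embedding $\varphi:P(a,1)\to\op{int}(X')$ and a compact embedded symplectic surface $\Sigma\subset X'$ with
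\[
\partial\Sigma=\gamma'-\varphi(\gamma),
\]
where $\gamma$ is a union of $k$ short orbits. We require that $\Sigma$ meets $\partial X'\cup\varphi(P(a,1))$ only along $\partial\Sigma$. We also require that near $\partial\Sigma$ it lies in the planes $\{z_1=0\}$ and $\varphi(\{z_1=w\})$ containing these circles.
\end{defn}

The last condition only saves us from straightening $\Sigma$ near its boundary. The anchor has area $b-k$ or $c-k$, so necessarily $k<b$ or $k<c$.

\subsection{Polydisks}

Embeddings of four-dimensional ellipsoids are well understood; see for example \cite{MSch}. Much less is known when the domain is a polydisk. Guth \cite{Gu} determined, up to a constant factor, when one polydisk embeds in another. For the exact problem
\begin{equation}\label{eq:problem}
P(a,1)\longrightarrow\op{int}(P(s,b)),\qquad a\ge1,\quad s\ge b,
\end{equation}
the situation is as follows.

If $b\le2$, an embedding exists only when the inclusion is one. This follows from the theorem of Hind and Opshtein on Lagrangian tori \cite[Thm.\ 3]{HO}. Earlier, Hutchings \cite[Thm.\ 1.6]{H1} proved that inclusion is optimal in a range containing the case of a cube with $a\le 2$.

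If $b>2$, symplectic folding \cite{Sch} gives an embedding whenever $a<2s-2$. For a cube $P(c,c)$ this requires $c>1+a/2$. The question of how close folding is to optimal here is raised in \cite[Rem.\ 4.4.3]{Sie}.

\begin{remark}
There are related results for other targets. For the ball, inclusion is optimal when $a\le2$ \cite{HL,H1}, and folding is optimal when $2\le a\le(5+\sqrt7)/3$ \cite{H1,CN}. The criterion of \cite{H1} has recently been extended to disconnected domains \cite{Co} and to other classes of toric domains \cite{MST}. In \cite{HRWY} it is shown that, for $a>1$, an anchor along the \emph{long} axis of $P(a,1)$ makes inclusion into the ball optimal.
\end{remark}

\subsection{Statement of main results}

Our main theorem has no anchors in its statement. With \cite{HO}, it solves \eqref{eq:problem} for all $b\le5/2$.

\begin{thm}\label{thm:main}
(proved in \S\ref{sec:unanchored})
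Let $2<b\le5/2$ and $s\ge b$. There exists a symplectic embedding $P(a,1)\to\op{int}(P(s,b))$ if and only if
\[
a<2s+b-4.
\]
\end{thm}

Taking $s=b$, and using Proposition~\ref{prop:construction} at the endpoint $a=7/2$, gives the following.

\begin{cor}
If $2<a\le7/2$, then the infimum of the numbers $c$ for which $P(a,1)$ embeds symplectically in $P(c,c)$ is $(a+4)/3$.
\end{cor}

Since $(a+4)/3<1+a/2$, folding is not optimal anywhere in this range.

For targets of arbitrary width we obtain exact answers when the anchor has as many boundary components as its area allows.

\begin{thm}\label{thm:anchoredP}
(proved in \S\ref{sec:anchored})
Let $k\ge2$ be an integer, let $k<b<k+1$, and let $s\ge2$. There exists a $k$-fold anchored embedding $P(a,1)\to P(s,b)$ if and only if
\[
a<ks+b-2k.
\]
\end{thm}

\begin{thm}\label{thm:anchoredB}
(proved in \S\ref{sec:anchored})
Let $k\ge1$ be an integer and let $k<c<k+1$. There exists a $k$-fold anchored embedding $P(a,1)\to B^4(c)$ if and only if
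\[
a<kc-\frac{k(k+3)}2+1.
\]
\end{thm}

\subsection{More about anchors}

For $k=2$ and $b\le5/2\,$ with $s\ge b$, the bounds in Theorems~\ref{thm:main} and \ref{thm:anchoredP} agree, so the anchor costs nothing. For the ball it does have a cost. If $k\ge2$, then Proposition~\ref{prop:construction}, applied with $k-1$ in place of $k$, gives embeddings with $a$ exceeding the bound of Theorem~\ref{thm:anchoredB} by any amount less than $k+1-c$. None of these admits a $k$-fold anchor, although such an anchor would have positive area.

\begin{remark}\label{rem:open}
We do not solve the problem without anchors for $b>5/2$, or for balls. For $5/2<b<3$ and $s\ge b$, our proof shows that $a<2s+3b-9$ is necessary, while $a<2s+b-4$ is sufficient. We do not know the exact answer in between.
\end{remark}

\subsection{Idea of the proofs}

Identify the open polydisk with $\C^2$, with coordinates $(u,v)$, so that the two factors carry Fubini--Study forms of areas $a$ and $1$. Compactify the target, and choose almost complex structures $J_n$ that are standard on an exhaustion of $\C^2$. Closed $J_n$-holomorphic curves of area $A$ then converge in $\C^2$ to zero sets of polynomials $f$ with
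\[
\deg_uf+a\deg_vf\le A.
\]
This is an elementary substitute for neck stretching, and the inequality corresponds to the action inequality in \cite{H1}.

A polynomial in $u$ alone that vanishes at more than $A-a$ points cannot be approximated by polynomials that satisfy this inequality and involve $v$. So if enough point constraints lie in the polydisk, the curves separate into two types, and each type has its own invariant count. We compute the count of the first type by induction, adding one sphere at a time. An anchor is a sphere that absorbs several constraints at once. If $a$ is too large, the induction continues until it produces a curve with too little area to pass through its constraints. This proves Theorems~\ref{thm:anchoredP} and \ref{thm:anchoredB}.

Without an anchor the induction can fail in exactly one class, of bidegree $(2,2)$. If it does, we obtain singular $(2,2)$ curves with prescribed limits. The union of two of them is the unique $(4,4)$ curve through $24$ points, so it must deform when one point moves. An Euler characteristic argument shows that its limit polynomial cannot deform, which is a contradiction.

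Making anchors holomorphic is the idea of \cite{HRWY}. Our use of closed curves with point constraints is close to \cite{H2}, and the Euler characteristic argument is an analogue of the genus bound in \cite{H1}. The embeddings are constructed by inflation \cite{LM}, used along singular curves as in \cite{Op,MO}.

\section{Holomorphic curves near an embedded polydisk}

\subsection{Counting holomorphic cycles}

Let $(X,\omega)$ be either $S^2\times S^2$ with factors of areas $s$ and $b$, or $\C P^2$ with lines of area $c$. Let $D_\infty$ be the two spheres at infinity, or the line at infinity. Then $X\setminus D_\infty$ is the interior of $P(s,b)$ or of $B^4(c)$.

In the first case put $F=[\{pt\}\times S^2]$, $S=[S^2\times\{pt\}]$ and $(N,m)=NF+mS$, so that $\omega(N,m)=Nb+ms$. In the second case let $L$ be the class of a line. We call $F$, $S$ and $L$ \emph{basic}. A class is \emph{admissible} if it is zero, basic, $(N,m)$ with $N,m\ge1$, or $dL$ with $d\ge1$. Put $R(\alpha)=\frac12(\alpha\cdot\alpha+c_1(\alpha))$, so that
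\[
R(N,m)=(N+1)(m+1)-1,\qquad R(dL)=d(d+3)/2.
\]

We use $\omega$-tame almost complex structures $J$ that are standard near $D_\infty$. The following facts are standard \cite{Gr,MS}. The class of any $J$-curve has nonnegative coefficients. The $J$-spheres in class $F$ are the fibers of a fibration of $X$, and likewise for $S$. Any two points of $\C P^2$ lie on a unique $J$-line.

A \emph{cycle} is a finite sum of irreducible closed $J$-curves with positive integer multiplicities. Let $\M_J(\alpha,\mathbf p)$ be the compact space of cycles in class $\alpha$ passing through a configuration $\mathbf p$ of $R(\alpha)$ distinct points.

\begin{lem}\label{lem:count}
For admissible $\alpha$, each open and closed subset $Z\subset\M_J(\alpha,\mathbf p)$ has a count $\#Z\in\Z/2$ with the following properties.
\begin{description}
\item{(a)} The count is additive under disjoint union, and $\#\M_J(\alpha,\mathbf p)=1$.
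\item{(b)} If $\mathbf p_t$ is a path of configurations and $\bigcup_t\{t\}\times Z_t$ is open and closed in $\bigcup_t\{t\}\times\M_J(\alpha,\mathbf p_t)$, then $\#Z_t$ is constant.
\item{(c)} Let $G$ be a $J$-sphere in a basic class, disjoint from $\mathbf p$, with $\alpha+G$ admissible. Let $\mathbf q$ consist of $(\alpha+G)\cdot G+1$ points of $G$. Then
\[
\M_J(\alpha+G,\mathbf p\cup\mathbf q)=\M_J(\alpha,\mathbf p)+G,\qquad \#(Z+G)=\#Z.
\]
\end{description}
\end{lem}

\begin{proof}
Parts (a) and (b) are the construction of the Gromov invariant \cite{Ta,Mc}, localized to $Z$. For generic $J$, the simple curves in a class $\beta$ depend on at most $2R(\beta)$ real parameters, with equality only for embedded curves. Also
\[
R(\beta+\beta')=R(\beta)+R(\beta')+\beta\cdot\beta'.
\]
Hence in an admissible class, cycles that are not smooth and connected with multiplicity one occur in codimension at least two. Define $\#Z$ by making a small generic perturbation of $(J,\mathbf p)$ and counting the curves near $Z$. Compactness and the usual cobordism argument show that this is well defined and satisfies (b). The total count is independent of $J$. For the standard complex structure it counts the unique member of a linear system through general points.

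In (c), positivity of intersections forces a cycle through $\mathbf q$ to contain $G$, which gives the first equality. To compare the counts, move $G$ and $\mathbf q$ through $J$-spheres missing $\mathbf p$ until $G$ lies in the region where $J$ is standard. By (b) this does not change $\#(Z+G)$. Now perturb $\mathbf p$, and perturb $J$ away from $G$. This reduces us to the case where $Z$ is a single regular embedded curve $C$. We may assume that $C$ is transverse to $G$ and misses $\mathbf q$.

We use the standard description of cycles near a nodal curve; compare \cite{Sik,ST}. At a point of $C\cap G$ choose holomorphic coordinates with $C\cup G=\{zw=0\}$. By Weierstrass division, nearby cycles in a bidisk have unique equations
\[
zw=\varepsilon+z\psi(z)+w\phi(w),
\]
with $\varepsilon$ a small constant and $\psi,\phi$ small holomorphic functions. Outside these bidisks they are graphs over $C\cup G$. Matching the two descriptions and imposing the point constraints gives a smooth Fredholm problem of index zero.

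The kernel of its linearization consists of pairs $(\xi_C,\xi_G)$ of normal fields that solve the linearized Cauchy--Riemann equations and vanish at the constraints. They may have simple poles, with equal residues, along $C\cap G$. The field $\xi_G$ is a holomorphic section of a line bundle of degree $(\alpha+G)\cdot G$ that vanishes on $\mathbf q$, so it is zero. Then $\xi_C$ has no poles, and it vanishes because $C$ is regular. By the implicit function theorem, all nearby data have exactly one solution near $C+G$, and it is regular. Thus $\#\{C+G\}=1$.
\end{proof}

\subsection{Limit polynomials}\label{sec:limits}

For the rest of this section, fix a symplectic embedding of the \emph{open} polydisk $\op{int}(P(a,1))$ in $X\setminus D_\infty$. Identify its image, factor by factor, with
\[
\bigl(\C^2,\ a\,\sigma(u)+\sigma(v)\bigr),
\]
where $\sigma$ is the Fubini--Study form of total area $1$. Choose almost complex structures $J_n$ as above which agree with the complex structure of this $\C^2$ on $\{|u|,|v|\le n\}$.

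Let $\mathcal P(\alpha)$ be the compact space of nonzero polynomials $f(u,v)$, up to scalars, satisfying
\begin{equation}\label{eq:area}
\deg_uf+a\deg_vf\le\omega(\alpha).
\end{equation}

\begin{lem}\label{lem:limit}
\begin{description}
\item{(a)} Any sequence of $J_n$-cycles in class $\alpha$ has a subsequence converging on compact subsets of $\C^2$ to the divisor of some $f\in\mathcal P(\alpha)$.
\item{(b)} Suppose cycles in classes $\alpha$ and $\beta$ converge to $f$ and $g$ along the same subsequence. Then $f$ and $g$ have at most $\alpha\cdot\beta$ isolated common zeros, counted with multiplicity.
\end{description}
\end{lem}

\begin{proof}
On each compact subset of $\C^2$ the cycles are eventually holomorphic, with bounded volume. By Bishop's compactness theorem \cite{Bi}, a subsequence converges to an analytic cycle of area at most $\omega(\alpha)$. This cycle has finite volume in $\C P^1\times\C P^1$, so its closure is analytic by Bishop's extension theorem, and hence algebraic. Its area is the left side of \eqref{eq:area}. This proves (a).

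For (b), local intersection numbers at isolated common zeros persist for large $n$. All other contributions to $\alpha\cdot\beta$ are nonnegative. This includes contributions from common components, since $X$ has no curves of negative self-intersection.
\end{proof}

We call $f$ a \emph{limit polynomial} of class $\alpha$. The limit polynomial of a sum of cycles is the product of the limit polynomials of the summands.

To measure closeness, associate to a cycle $C$ the measure $\omega|_{C\cap\C^2}$, and likewise for the divisor of a polynomial. These measures lie in the compact metrizable space of measures on $\C^2$ of mass at most $\omega(\alpha)$, with the vague topology. The measure depends continuously on $C$, and $\mathcal P(\alpha)$ embeds in this space. By Lemma~\ref{lem:limit}(a), all $J_n$-cycles in class $\alpha$ are uniformly close to $\mathcal P(\alpha)$ when $n$ is large.

\subsection{The part of a curve outside the polydisk}\label{sec:outer}

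Suppose $C_n$ converges to $f$. We use boxes $Q=\{|u|\le\rho,\ |v|\le\rho'\}$, choosing first $\rho$ large, then $\rho'$ large, and then $n$ large.

A branch at infinity of $\{f=0\}$ is called an \emph{end}. It is \emph{long} if $u\to\infty$ along it, and \emph{short} otherwise. Let $x_e,y_e\ge0$ be the pole orders of $v$ and $u$ at an end $e$. An end on a component of multiplicity one determines a circle of $C_n\cap\partial Q$. This circle lies in $\{|u|=\rho\}$ if the end is long, and in $\{|v|=\rho'\}$ if it is short.

Let $W$ be a union of irreducible pieces of $C_n\setminus\op{int}(Q)$ whose boundary consists of such circles. Capping off $W$ in $Q$ defines a class $[W]\in H_2(X)$. Intersecting with $D_\infty$ shows that the coefficients of $[W]$ lie between $0$ and those of $[C_n]$. Let $x(W)$ and $y(W)$ be the sums of $x_e$ and $y_e$ over the ends of $W$, and put
\[
\mathcal E(W)=\omega([W])-x(W)-a\,y(W).
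\]

\begin{lem}\label{lem:excess}
The area of $W$ is $\mathcal E(W)+o(1)$ as the box grows, and $\mathcal E(W)\ge0$ for large boxes.
\end{lem}

\begin{proof}
The area of a cap is the integral over its boundary of
\[
\frac1{2\pi}\left(\frac{a|u|^2}{1+|u|^2}\,d\arg u+\frac{|v|^2}{1+|v|^2}\,d\arg v\right).
\]
For the end $e$ this tends to $x_e+ay_e$. The second assertion follows because $W$ has positive area and $\mathcal E(W)$ has only finitely many possible values.
\end{proof}

\subsection{Short and long cycles}

A configuration of distinct points is \emph{$(r,\epsilon)$-good} if its first $r$ points lie in $\{|u|,|v|\le1/\epsilon\}$, and any two of these either have the same $v$-coordinate or have $u$-coordinates at least $\epsilon$ apart. The remaining points may lie anywhere in $X$.

\begin{lem}\label{lem:short}
After passing to a subsequence of $(J_n)$, there is a number $h(\alpha)\in\Z/2$ for each admissible $\alpha$ with $R(\alpha)>\omega(\alpha)-a$, with the following property.

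Fix $\epsilon>0$ and an integer $r\ge0$ with $\omega(\alpha)-a<r\le R(\alpha)$. For all large $n$ and all $(r,\epsilon)$-good $\mathbf p$, the space $\M_{J_n}(\alpha,\mathbf p)$ splits into two open and closed subsets, the \emph{short} and \emph{long} cycles, such that:
\begin{description}
\item{(a)} Limit polynomials of short cycles are independent of $v$, and limit polynomials of long cycles are not.
\item{(b)} The count of short cycles is $h(\alpha)$.
\end{description}
\end{lem}

\begin{proof}
Let $\mathcal S\subset\mathcal P(\alpha)$ consist of the polynomials in $u$ alone with at least $r$ zeros, counted with multiplicity, in $\{|u|\le1/\epsilon\}$. Let $\mathcal L\subset\mathcal P(\alpha)$ be defined by $\deg_uf\le\omega(\alpha)-a$. These sets are compact and disjoint.

Let $f$ be a limit polynomial of cycles through good configurations. If $f$ involves $v$, then $f\in\mathcal L$ by \eqref{eq:area}. Suppose it does not. We may assume that the first $r$ points converge. If $j$ of them have the same limiting $u$-coordinate, then they eventually lie on a common line $v=\text{const}$. Intersecting with this line shows that $f$ vanishes to order at least $j$ there. Thus $f\in\mathcal S$.

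It follows that for large $n$, every cycle through a good configuration is close to exactly one of $\mathcal S$ and $\mathcal L$. This defines the splitting and proves (a).

Fix a base configuration of $R(\alpha)$ points on $\{v=0\}$. Any good configuration can be joined to it through $(r,\epsilon')$-good configurations, with $\epsilon'$ depending only on $\epsilon$ and the base configuration. To do this, first scale the $v$-coordinates of the first $r$ points to zero, then move these points within $\{v=0\}$, while moving the other points to avoid collisions. By Lemma~\ref{lem:count}(b), the short count equals the one for the base configuration when $n$ is large. A diagonal subsequence makes this number eventually independent of $n$ for every $\alpha$.
\end{proof}

We have $h(0)=1$. If $h(\alpha)=1$, then some limit polynomial of class $\alpha$ is independent of $v$ and vanishes at any $R(\alpha)$ prescribed values of $u$. By \eqref{eq:area},
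\begin{equation}\label{eq:stop}
h(\alpha)=1\quad\Longrightarrow\quad R(\alpha)\le\omega(\alpha).
\end{equation}

\section{Proofs of the main theorems}

\subsection{Preliminary lemmas}

The following proposition gives the ``if'' parts of all three theorems. For Theorem~\ref{thm:main}, take $k=2$ and forget the anchor.

\begin{prop}\label{prop:construction}
Let $k\ge1$ be an integer.
\begin{description}
\item{(a)} If $b>k$, $s>1$ and $a<ks+b-2k$, there is a $k$-fold anchored embedding $P(a,1)\to P(s,b)$.
\item{(b)} If $c>k$ and $a<kc-k(k+3)/2+1$, there is a $k$-fold anchored embedding $P(a,1)\to B^4(c)$.
\end{description}
\end{prop}

\begin{proof}
Choose $t>1$ close to $1$. In case (a), let $\omega_0$ be the product form with $\omega_0(F)=b-kt$ and $\omega_0(S)=s-t$. Let $C$ be a generic smooth rational curve in class $(1,k)$, and put $\delta=0$. In case (b), let $\omega_0$ give a line area $c-kt$. Let $C$ be a generic rational curve of degree $k$, which has $\delta=(k-1)(k-2)/2$ nodes. In both cases the hypotheses give
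\begin{equation}\label{eq:room}
a<\omega_0(C)+t\delta.
\end{equation}
Let $G$ be the closure of $\{z_1=0\}$, which meets $C$ in $k$ points. By a small isotopy of $C$ as in \cite[Lem.\ 2.3]{Go}, make its nodes and its intersections with $G\cup D_\infty$ symplectically orthogonal. Call these the special points.

The normalization $\widetilde C$ has a normal bundle of positive degree. Give it a connection with angular form $\theta$, of fiber integral $1$, such that $d\theta=-\beta$. Here $\beta\ge0$ is supported in a small disk $B\subset\widetilde C$ away from the special points. Let $\varrho$ be $\pi$ times the squared fiber radius. By the symplectic neighborhood theorem, for small $\epsilon$ the disk bundle $\{\varrho\le\epsilon\}$ immerses in $X$ so that $\omega_0$ pulls back to $\omega_0|_{\widetilde C}+d(\varrho\theta)$. We can arrange that the only overlaps are standard plumbings at the nodes, and that $G\cup D_\infty$ meets the image in fibers.

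Let $g:[0,\epsilon]\to[-t,0]$ be nondecreasing, equal to $-t$ near $0$ and to $0$ near $\epsilon$. Add the pushforward of $d(g(\varrho)\theta)$ to $\omega_0$, and call the result $\omega_t$. Away from the plumbings,
\[
\omega_t=\bigl(\omega_0|_{\widetilde C}-(\varrho+g)\beta\bigr)+(1+g')\,d\varrho\wedge\theta,
\]
which is symplectic for small $\epsilon$. In each plumbing, $\omega_t$ is a product of two area forms, each with its area increased by $t$. The surfaces $G$ and $D_\infty$ remain symplectic, and $[\omega_t]=[\omega_0]+t\op{PD}[C]=[\omega]$.

Choose a disk $\Delta\subset\widetilde C$ that contains $C\cap G$ and, for each node, the plumbing disk of one branch. Choose it to miss $B$, $D_\infty$ and the plumbing disks of the other branches. Its $\omega_0$-area can be made arbitrarily close to $\omega_0(C)$. The disk bundle over $\Delta$ is embedded, and the connection is flat there. So for $\omega_t$ it is the product of a disk of area $\omega_0(\Delta)+t\delta$ with a disk of area $t+\epsilon$. By \eqref{eq:room} it contains a copy of $P(a,1)$ that misses $D_\infty$ and meets $G$ in $k$ disks bounded by short orbits.

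Finally, we use the Gromov--McDuff theorem \cite[\S9.4]{MS}. It says that a minimal closed symplectic four-manifold containing a symplectic sphere of square one, or two symplectic spheres of square zero meeting once orthogonally, is the standard $\C P^2$ or $S^2\times S^2$, with these spheres in standard position. Thus $(X,\omega_t,D_\infty)\cong(X,\omega,D_\infty)$. After an isotopy supported near $D_\infty$, the image of $G$ agrees there with $\{z_1=0\}$. The part of $G$ outside the polydisk is the anchor.
\end{proof}

The next lemma is the inductive step for all of the obstructions. We return to the setting of \S\ref{sec:limits}.

\begin{lem}\label{lem:step}
Suppose that $h(\alpha)=1$, that $G$ is a basic class, and that $\alpha+G$ is admissible. Suppose some limit polynomial $g$ of class $G$ is independent of $v$ and has degree at least $j$, where $1\le j\le(\alpha+G)\cdot G+1$. If
\[
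R(\alpha)+j>\omega(\alpha+G)-a,
\]
then $h(\alpha+G)=1$.
\end{lem}

\begin{proof}
Pass to a subsequence with spheres $G_n$ converging to $g$. Choose generic numbers $v_n\to0$. Then $G_n$ meets the line $\{v=v_n\}$ in at least $j$ distinct points near the zeros of $g$. Complete $j$ of them to a set $\mathbf q_n$ of $(\alpha+G)\cdot G+1$ points on $G_n$. Let $\mathbf p_n$ consist of $R(\alpha)$ points on the same line, with fixed $u$-coordinates that are not zeros of $g$.

The configurations $\mathbf p_n\cup\mathbf q_n$ are $(R(\alpha)+j,\epsilon)$-good for a fixed $\epsilon$. By Lemma~\ref{lem:count}(c), the cycles through them are the sums $C+G_n$ with $C\in\M_{J_n}(\alpha,\mathbf p_n)$. Limit polynomials multiply, so for large $n$ such a sum is short exactly when $C$ is short. By Lemma~\ref{lem:count}(c) again, the two short counts agree.
\end{proof}

Note that if $a>\omega(G)$, then by \eqref{eq:area} every limit polynomial of class $G$ is independent of $v$. Taking spheres through the origin shows that the hypothesis on $g$ then holds with $j=1$.

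\subsection{Results for anchored embeddings}\label{sec:anchored}

Suppose we are given a $k$-fold anchored embedding. Enlarge $a$ slightly and restrict to the open polydisk. It then suffices to prove the non-strict form of each inequality.

The anchor, together with the $k$ disks bounded by the short orbits, closes up to a symplectic surface in class $F$ or $L$. It meets $\C^2$ in $k$ lines $u=\text{const}$. Choose each $J_n$ to make this surface holomorphic. Then Lemma~\ref{lem:step} is available for the class $F$ or $L$ with any $j\le k$.

\begin{proof}[Proof of Theorem~\ref{thm:anchoredP}]
Suppose $a>ks+b-2k$. Then $a>s$ and $a>b$. One step from the zero class gives $h(1,0)=1$.

For $1\le m\le k$, apply Lemma~\ref{lem:step} to $\alpha=(1,m-1)$ with $G=S$ and $j=1$. The required inequality is $a>b+ms-2m$, which holds because $s\ge2$. Hence $h(1,k)=1$.

For $N\ge2$, apply the lemma to $\alpha=(N-1,k)$ with $G=F$ and $j=k$. The required inequality is
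\[
a>ks+1-k-N(k+1-b).
\]
The right side is at most $ks+b-2k-(k+1-b)$, so this holds. Thus $h(N,k)=1$ for all $N$. By \eqref{eq:stop}, $(k+1)N+k\le Nb+ks$ for all $N$, contradicting $b<k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anchoredB}]
Put $e(d)=dc-d(d+3)/2$ and suppose $a>e(k)+1$. Since $e(d)-e(d-1)=c-d-1$, the sequence $e(d)$ increases up to $d=k-1$ and decreases afterwards.

We apply Lemma~\ref{lem:step} to pass from $(d-1)L$ to $dL$. For $d\le k-1$ take $j=d+1$. The required inequality is $a>e(d)$, and
\[
e(d)\le e(k-1)=e(k)+k+1-c<a.
\]
For $d\ge k$ take $j=k$. The required inequality is $a>e(d-1)+c-k$. The right side equals $e(k)+1$ when $d=k$, and is smaller when $d>k$. Hence $h(dL)=1$ for all $d$, contradicting \eqref{eq:stop}.
\end{proof}

\subsection{Results for embeddings without anchors}\label{sec:unanchored}

Let $2<b<3$ and $s\ge b$. Suppose that the open polydisk embeds in $\op{int}(P(s,b))$, with
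\begin{equation}\label{eq:assume}
a>2s+\max(b-4,\ 3b-9).
\end{equation}
We will derive a contradiction. Since an embedding of a closed polydisk extends to a longer one, this proves Theorem~\ref{thm:main} and the bound in Remark~\ref{rem:open}.

Write $\alpha\prec(2,2)$ if both coefficients of $\alpha$ are at most $2$ and $\alpha\ne(2,2)$. From \eqref{eq:assume} we get $a>s\ge b$ and
\begin{align}
\omega(1,1)-a&<2,\label{i1}\\
\omega(\alpha)-a&<4\qquad\text{for }\alpha\prec(2,2),\label{i2}\\
\omega(2,2)-a&<7,\label{i3}\\
\omega(N,2)-a&<3N\qquad\text{for }N\ge3,\label{i4}\\
\eta:=\omega(4,4)-2a-12&<\min(2b-4,\ 6-2b)\le1.\label{i5}
\end{align}

\begin{lem}\label{lem:first}
We have $h(1,1)=1$ and $h(2,2)=0$. Every limit polynomial of class $F$ or $S$ is a polynomial in $u$ of degree at most one.
\end{lem}

\begin{proof}
Lemma~\ref{lem:step} with $j=1$, together with \eqref{i1} and \eqref{i2}, gives in turn
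\[
h(0,1)=h(1,1)=h(1,2)=h(2,1)=1.
\]
If $h(2,2)=1$, then \eqref{i4} and the same lemma give $h(N,2)=1$ for all $N\ge2$. This contradicts \eqref{eq:stop}, since $b<3$. So $h(2,2)=0$.

Limit polynomials of class $F$ or $S$ are independent of $v$. If one had degree at least two, we could apply Lemma~\ref{lem:step} with $j=2$ to $(1,2)$ or $(2,1)$. As $R(1,2)+2=7$, inequality \eqref{i3} would then give $h(2,2)=1$.
\end{proof}

The last assertion of the lemma has the following consequence. Fix a box $Q$ and let $n$ be large. For $|w|\le\rho$, the $F$-sphere through $(w,0)$ meets a fixed neighborhood of $Q$ in a single graph $u=w+o(1)$ over the $v$-axis. These spheres are therefore distinct. Their union $E$ is a sphere bundle over the disk $\Delta=\{|w|\le\rho\}$, and up to a small error $E$ contains $Q$ as a disk subbundle. The same holds for $S$.

\begin{lem}\label{lem:nodal}
Let $u_0,v_0\in\C$ and $\lambda\in\C^*$. For large $n$ there are irreducible $J_n$-curves in class $(2,2)$ that are singular at $(u_0,v_0)$ and converge to
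\[
(u-u_0)\bigl(v-v_0-\lambda(u-u_0)^5\bigr).
\]
\end{lem}

\begin{proof}
After an affine change of $u$ and $v$, we may take $(u_0,v_0,\lambda)=(0,0,1)$. We proceed in three steps.

\emph{Step 1.} Consider the eight points
\[
(0,0),\quad(\delta,0),\quad(i,i^5)\ \ (1\le i\le5),\quad(0,\delta),
\]
where $0<\delta\le1/2$. They are $(7,\epsilon)$-good with $\epsilon$ independent of $\delta$. Since $h(2,2)=0$, the count of long cycles through them is one. Letting $\delta\to0$ for fixed large $n$ gives a cycle $C_n$ with multiplicity at least two at the origin.

Let $f$ be any limit polynomial of the $C_n$. It is also a limit of long cycles, so it involves $v$, and $\deg_uf\le6$ by \eqref{i3}. It vanishes to order two at the origin, and it vanishes at the five points $(i,i^5)$.

Since $h(1,1)=1$, along a further subsequence there is a limit polynomial of class $(1,1)$ that is independent of $v$ and vanishes at three generic values of $u$. Lemma~\ref{lem:limit}(b) gives $3\deg_vf\le4$. Thus
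\[
f=q(u)v-p(u),\qquad q\ne0,\quad q(0)=0,\quad u^2\mid p.
\]

\emph{Step 2.} We show that $\deg q=1$. Suppose that $\deg q\ge2$.

Remove from $C_n$ its components in class $F$, say $j$ of them counted with multiplicity. What remains is a cycle $C^\circ$ in class $(2-j,2)$. It is reduced, because it has degree two over the base of the $F$-fibration and its limit polynomial is linear in $v$. By Lemma~\ref{lem:first}, the coefficient $q^\circ$ of $v$ in that polynomial has degree at least $\deg q-j$.

The curve $C^\circ$ cuts out an unordered pair of points on each fiber. It thus defines a section of a bundle with fiber $\op{Sym}^2S^2\cong\C P^2$. For a region $U$ of the base, let $\kappa(U)$ be the intersection number over $U$ of this section with the locus of double points. Each fiber in which the two points coincide contributes positively, by the local form of holomorphic curves \cite{MW,ST}.

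In $\op{Sym}^2S^2$ the double points form a conic, while the pairs containing a given point form a line. So the total of $\kappa$ is $2(2-j)$. For the same reason, if $\tau$ is a section of the $F$-fibration over a disk $U$ that misses $C^\circ$ over $\partial U$, then
\[
\kappa(U)=\op{wr}+2\,C^\circ\cdot\tau.
\]
Here $\op{wr}$ is the writhe of the two-strand braid over $\partial U$ in the complement of $\tau$.

Take $U=\Delta$ and $\tau=\{v=\rho'\}$. Over $\partial\Delta$, one strand lies inside the disk subbundle $\{|v|\le\rho'\}$ and the other lies outside it. The section $\tau$ lies on the boundary of this subbundle, so $\op{wr}=0$. By Rouch\'e's theorem, $C^\circ\cdot\tau=\deg q^\circ$. Hence
\[
2(\deg q-j)\le\kappa(\Delta)\le2(2-j).
\]
So $\deg q=2$, and $C^\circ$ consists of two disjoint sections over the complement of $\Delta$.

The long end of $f$ therefore bounds a disk $W\subset C_n\setminus\op{int}(Q)$ with $[W]\cdot F=1$. The same argument for the other fibration gives $[W]\cdot S=1$, so $[W]=(1,1)$. By Lemma~\ref{lem:excess} and \eqref{i1}, $v$ has a pole of order at most one at this end. Thus $\deg p\le3$.

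Now $f(u,u^5)$ is a nonzero combination of $u^2,u^3,u^6,u^7$. By Descartes' rule it has at most three positive zeros, but it vanishes at $1,\dots,5$. This contradiction shows that $\deg q=1$.

\emph{Step 3.} Normalize so that $q=u$. Then $f(u,u^5)=u^6-p$ has degree at most six and at least seven zeros counted with multiplicity. So $f=u(v-u^5)$. As this holds for every limit polynomial, the whole sequence converges.

If $C_n$ were reducible or nonreduced for infinitely many $n$, then components in some class $\alpha\prec(2,2)$ would have a limit polynomial divisible by $v-u^5$. This contradicts \eqref{eq:area} and \eqref{i2}.
\end{proof}

From now on put
\[
f_1=u(v-u^5),\qquad f_2=(u-1)\bigl(v-2(u-1)^5\bigr).
\]
For $f=q_2(u)v^2+q_1(u)v+q_0(u)$, write $D=q_1^2-4q_0q_2$. When $f=f_1f_2$, the polynomials $q_2,q_1,q_0,D$ have degrees $2,7,12,14$.

\begin{lem}\label{lem:rigid}
Every limit polynomial $f$ of class $(4,4)$ that is sufficiently close to $f_1f_2$ has the form $q_2v^2+q_1v+q_0$ with
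\[
\deg q_2=2,\qquad\deg q_1\le7,\qquad\deg q_0=12.
\]
\end{lem}

\begin{proof}
We proceed in four steps.

\emph{Step 1: Degrees.} Degrees cannot drop under a small perturbation. So \eqref{eq:area} and \eqref{i5} give $\deg_uf=12$ and $\deg_vf=2$.

Fix a disk in the $u$-plane containing all zeros of $q_0$, $q_2$ and $D$ for the polynomial $f_1f_2$. For $f$, this disk contains twelve zeros of $q_0$, two simple zeros of $q_2$, and fourteen zeros of $D$. Call any other zero \emph{far}. Then $q_0$ has degree $12$ and no far zeros. It follows that $f$ is squarefree.

Intersect $f$ with the limit polynomial of Lemma~\ref{lem:nodal} for generic $(u_0,v_0,\lambda)$. There are two common zeros on its line and at least $\deg q_2+10$ on its graph. Since $(4,4)\cdot(2,2)=16$, we get $\deg q_2\le4$.

Let $C_n$ converge to $f$, and take a large box $Q$. The area of $C_n$ outside $Q$ is $\eta+o(1)<1$. So every component of $C_n$ enters $Q$, and $C_n$ is reduced. By an \emph{outer piece} we mean a connected component of the set $C_n\setminus\op{int}(Q)$. By Lemma~\ref{lem:excess}, the numbers $\mathcal E(W)$ of the outer pieces are nonnegative, and their sum is $\eta$.

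\emph{Step 2: Every outer piece has a long end.} Suppose $W$ has only short ends, and write $[W]=(N,m)$. The sum of $x_e$ over all short ends of $f$ is $\deg q_2$, so $1\le x(W)\le4$. If $N,m\ge1$, then
\[
\mathcal E(W)\ge b+s-4\ge2b-4>\eta,
\]
which is impossible.

Suppose $m=0$. Cap off $W$ inside $Q\cap E$. An $F$-sphere outside $E$ misses the caps and has intersection number zero with $[W]$, so it misses $W$. Thus the capped surface lies in $E$. It meets the section $\{v=0\}$ of $E$ algebraically $x(W)$ times, so $N=x(W)$. Then $\mathcal E(W)=x(W)(b-1)>1>\eta$, which is again impossible. The case $N=0$ is excluded in the same way, using the other fibration.

Since $f$ has one or two long ends, there are at most two outer pieces.

\emph{Step 3: Euler characteristics.} For a reduced curve with smooth boundary, let $\widehat\chi$ be the Euler characteristic of a smoothing, that is, $\chi$ minus the sum of the Milnor numbers. The adjunction formula gives $\widehat\chi(C_n)=16-32=-16$. A connected curve with $\ell$ boundary circles has $\widehat\chi\le2-\ell$.

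Let $\widehat\chi_{\rm in}=\widehat\chi(C_n\cap Q)=\widehat\chi(\{f=0\}\cap Q)$. The closure of $\{f=0\}$ in $\{|u|\le\rho\}\times\C P^1$ smooths to a double cover of the disk with $\deg D$ branch points. To pass to $Q$ we remove a neighborhood of one point at $v=\infty$ for each distinct zero $u_0$ of $q_2$. If $\mu(u_0)$ is the Milnor number of that point, then
\[
\widehat\chi_{\rm in}=2-\deg D-\sum_{u_0}\bigl(1-\mu(u_0)\bigr).
\]
At the two simple zeros in the fixed disk, $\mu=0$ and there is exactly one short end. At a far zero $u_0$ there are two possibilities, because $q_0(u_0)\ne0$:
\begin{itemize}
\item $q_1(u_0)\ne0$. Then $D(u_0)\ne0$, $\mu(u_0)=0$, and there is exactly one short end.
\item $q_1(u_0)=0$. Then $\mu(u_0)=\op{ord}_{u_0}D-1$, and there is at least one short end.
\end{itemize}
Let $r$ be the number of distinct far zeros of $q_2$. There are at least $2+r$ short ends, and
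\begin{equation}\label{eq:chi}
\widehat\chi_{\rm in}\le-14-r.
\end{equation}
Equality holds only if $\deg D=14$ and all far zeros are of the first kind. If $r=0$, then $\widehat\chi_{\rm in}=-\deg D$.

Suppose there is only one outer piece. It has at least $3+r$ boundary circles, so
\[
-16\le(-14-r)+2-(3+r).
\]
Hence $r=0$, so $\deg q_2=2$. The same count now gives $-16\le-\deg D-1$, that is, $\deg D\le15$. Since $\deg(q_0q_2)=14$, we conclude that $\deg q_1\le7$, as required.

\emph{Step 4: There cannot be two outer pieces.} Suppose there are two, $W_1$ and $W_2$. Each has one long end, and
\[
-16\le(-14-r)+4-(4+r).
\]
So either $r=0$, or $r=1$ with equality in \eqref{eq:chi}. In both cases the short ends lie over distinct values of $u$, so their circles are pairwise unlinked in $\partial Q$.

The pieces are disjoint, so $[W_1]\cdot[W_2]$ is the linking number of their boundaries. The linking number of the two long circles is the winding number of $\sqrt D/q_2$, which is $\frac12\deg D-\deg q_2$. A short end $e$ links the long circle of the other piece $x_e$ times, and these contributions sum to $\deg q_2$. Writing $[W_1]=(2+i,2+j)$ and $[W_2]=(2-i,2-j)$, we obtain
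\begin{equation}\label{eq:link}
8-2ij=\tfrac12\deg D.
\end{equation}
In particular $\deg D\ne14$, so $r=0$ and $\deg D\ge16$. There are now exactly four boundary circles, so
\[
-16=-\deg D+\widehat\chi(W_1)+\widehat\chi(W_2)\le-\deg D.
\]
Hence $\deg D=16$, and both outer pieces attain the bound $\widehat\chi=2-\ell$.

It follows that $\deg q_1=8$. At the two long ends, $v$ is asymptotic to $-q_1/q_2$ and to $-q_0/q_1$, so it has poles of orders $6$ and $4$. Label the pieces so that $W_1$ has the pole of order $6$.

By \eqref{eq:link}, $ij=0$. If $(i,j)\ne(0,0)$, then one of the two classes is $\prec(2,2)$. But each piece has $x(W)\ge4$ and $y(W)=1$, so this contradicts Lemma~\ref{lem:excess} and \eqref{i2}. Thus $[W_1]=(2,2)$, and \eqref{i3} shows that $W_1$ has no short end.

So $W_1$ has one boundary circle and $\widehat\chi(W_1)=1$. It is therefore an embedded disk. Cap it off in $Q$ by a graph over $\{|u|\le\rho\}$. This graph is transverse to the complex line field spanned by $\partial_v$, so the adjunction formula holds for the resulting embedded sphere. It gives
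\[
8=c_1(2,2)=2+(2,2)\cdot(2,2)=10,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:nodal}, there are irreducible curves $C^1_n$ and $C^2_n$ in class $(2,2)$, converging to $f_1$ and $f_2$, and singular at $o_1=(0,0)$ and $o_2=(1,0)$ respectively. Choose the following $24=R(4,4)$ points.
\begin{itemize}
\item On $\{f_1=0\}$, take $o_1$, two more points on the line, and thirteen more on the graph. Call one of these thirteen $p_*$.
\item On $\{f_2=0\}$, take $o_2$, one more point on the line, and six more on the graph.
\end{itemize}
Choose the points other than $o_1,o_2$ to be smooth points of $\{f_1f_2=0\}$. Note that $f_2(o_1)\ne0$ and $f_1(o_2)\ne0$. Approximate the configuration by one lying on $C^1_n\cup C^2_n$, keeping $o_1$ and $o_2$ fixed.

A cycle in class $(4,4)$ through this configuration must contain $C^1_n$. Otherwise it would meet $C^1_n$ with multiplicity at least $17$, since $o_1$ counts twice, whereas $(4,4)\cdot(2,2)=16$. The residual cycle has class $(2,2)$ and passes through the last eight points. It must equal $C^2_n$, since otherwise it would meet $C^2_n$ with multiplicity at least $9>8$. Thus $C^1_n+C^2_n$ is the only such cycle, and its count is one by Lemma~\ref{lem:count}(a).

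We claim that $f_1f_2$ is isolated among the limit polynomials of class $(4,4)$ that vanish at the $23$ points other than $p_*$. Let $f$ be such a polynomial near $f_1f_2$. By Lemma~\ref{lem:rigid}, $f(u,u^5)$ has degree at most $12$, and it has $13$ zeros. Also $f(0,v)$ has degree at most $2$, and it has $3$ zeros. Hence $f=f_1g$, where $g=q(u)v-p(u)$ with $\deg q=1$ and $\deg p=6$. The restrictions of $g$ to the graph and the line of $f_2$ have degrees at most $6$ and $1$, and they have $7$ and $2$ zeros respectively. So $f_2$ divides $g$, which proves the claim.

Choose a closed ball around $f_1f_2$, in the metric space of \S\ref{sec:limits}, that contains no other such limit polynomial. For large $n$, no cycle through the $23$ approximating points lies on the boundary of this ball. Move the remaining constraint along a path, avoiding the other $23$ points, to a fixed point of $\C^2$ at which $f_1f_2\ne0$. The cycles inside the ball form an open and closed subset of the parametrized space. By Lemma~\ref{lem:count}(b), their count is still one at the end of the path.

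So for all large $n$ there is a cycle inside the ball passing through the new point. A limit polynomial of these cycles equals $f_1f_2$ and vanishes at that point. This contradiction completes the proof.
\end{proof}

\end{document}
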